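\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of Lipschitz regularity for tug-of-war]{A short proof of the asymptotic Lipschitz estimate for tug-of-war games with varying probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Couplings, dynamic programming principle, Lipschitz estimates, tug-of-war with noise.}
\subjclass[2020]{91A15, 35B65, 35J92}

\begin{abstract}
We give a short, self-contained proof of the theorem of Arroyo, Luiro, Parviainen and Ruosteenoja that values of tug-of-war games with H\"older continuous probabilities are asymptotically Lipschitz. The proof needs no preliminary H\"older estimate, threshold strategy or annular step function, and the resulting constant is independent of the dimension.
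\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and statement of the main result}
The work of Peres, Schramm, Sheffield and Wilson \cite{PSSW} and of Peres and Sheffield \cite{PS} links tug-of-war games to the infinity Laplacian and the $p$-Laplacian. When the probabilities in the game depend on the position, a translate of a value function no longer solves the same equation, and regularity becomes harder to prove. For such games, asymptotic H\"older estimates were obtained through couplings by Luiro and Parviainen \cite{LP} and by Arroyo, Heino and Parviainen \cite{AHP}. Building on the latter estimate, Arroyo, Luiro, Parviainen and Ruosteenoja \cite{ALPR} reached Lipschitz regularity. The purpose of this note is to prove their theorem directly.

Let $\Omega\subset\R^n$, $n\geq2$, be a domain and let $\eps>0$. Let $\alpha:\Omega\to[\alpha_{\min},1]$, where $\alpha_{\min}>0$, and put $\beta=1-\alpha$. For a unit vector $\nu$, we write $B^\nu_\eps(x)=\{y\in B_\eps(x):\ip{y-x}{\nu}=0\}$ and
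\[
\A u(x,\nu)=\alpha(x)u(x+\eps\nu)+\beta(x)\fint_{B^\nu_\eps(x)}u\,d\mathcal L^{n-1}.
\]
We study the dynamic programming principle (DPP)
\begin{equation}\label{DPP}
u(x)=\frac12\sup_{|\nu|=1}\A u(x,\nu)+\frac12\inf_{|\nu|=1}\A u(x,\nu),\qquad x\in\Omega.
\end{equation}
A solution is a Borel function on the $\eps$-neighborhood of $\Omega$ for which the integrals exist and \eqref{DPP} holds. The choice $\alpha=(p-1)/(n+p)$ corresponds to the normalized $p(x)$-Laplace equation, see \cite{AHP}.

\begin{theorem}\label{main}
Assume that $|\alpha(x)-\alpha(z)|\leq C_\alpha|x-z|^s$ in $\Omega$, where $s\in(0,1)$ and $C_\alpha>0$. Let $u$ be a solution of \eqref{DPP} that is bounded in $B_{2r}(x_0)\subset\Omega$. Then, for all $x,z\in B_r(x_0)$,
\[
|u(x)-u(z)|\leq C\Big(\frac1r+C_\alpha^{1/s}\Big)\big(|x-z|+\eps\big)\osc_{B_{2r}(x_0)}u,
\]
where $C$ depends only on $\alpha_{\min}$ and $s$.
\end{theorem}

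This is \cite[Theorem 1.1]{ALPR}, with a constant that does not depend on $n$. The assumption $n\geq2$ is implicit there. It is necessary, since on the line every $\eps$-periodic function satisfies \eqref{DPP}.

\subsection{Heuristic idea and the method of the proof}
In the game behind \eqref{DPP}, the winner of a fair coin toss picks a direction $\nu$. The token then jumps from $x$ to $x+\eps\nu$ with probability $\alpha(x)$, and otherwise to a random point of $B_\eps^\nu(x)$. Following \cite{LP,ALPR}, we run two coupled games and compare $u(x)-u(z)$ with a function $f(x,z)$, the sum of a concave function of $|x-z|$ and a quadratic localization term. The form of $f$ and the coupling are taken from \cite{ALPR}, although we describe the coupling by a single reflection. This framework is related to the methods of Lindvall and Rogers \cite{LR} and of Ishii and Lions \cite{IL}, as explained in \cite{AMP}. We depart from \cite{ALPR} in three places.

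First, the reply to the opponent in \cite{ALPR} is either to cancel her move or to pull the tokens together, depending on a threshold angle. A threshold also appears in the recent H\"older estimate of Peres and Wang \cite{PW}. We use one reply, whatever the opponent does: we pull in the directions $-D_xf$ and $-D_zf$, \emph{with the localization term included}. If her move deviates from the gradient directions by an angle $\theta$, she loses about $\eps\theta^2$ at first order. At second order the deviation earns her only about $\eps^2\theta^2/|x-z|$, so no distinction between small and large $\theta$ is needed. Gradient strategies go back to \cite{PS}, where they are applied to smooth $p$-harmonic functions.

Second, the localization error is controlled in \cite{ALPR}, and in Han's parabolic version \cite{Han}, by a H\"older estimate that has to be proved beforehand. We control it by the Lipschitz estimate itself. Since $\eps>0$, every bounded function satisfies $|u(x)-u(z)|\leq L(|x-z|+\eps)$ for some finite $L$. We show that $L$ can be replaced by a multiple of $\sqrt L$, and this bounds $L$. Such absorption of a weighted seminorm is familiar from interior Schauder theory \cite[Chapter 6]{GT}.

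Third, at distances of order $\eps$ we iterate one inequality along a short path to the diagonal. The mechanism is the one behind the annular step function of \cite{LP,ALPR}, but nothing has to be added to $f$.

No result from these references is used in the proof.

\subsection{Outline of the paper}
Section \ref{sec:prelim} introduces the coupling, reduces Theorem \ref{main} to the key Lemma \ref{key}, and sets up the comparison argument. The key lemma is proved in Sections \ref{sec:far} and \ref{sec:near}, which treat large and small distances. Section \ref{sec:alt} covers the second game considered in \cite{ALPR}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and the coupling}
We write $B_\rho=B_\rho(0)$ and fix the constants
\[
m=\alpha_{\min},\qquad \kappa=\frac{ms}{200},\qquad N=\Big\lceil\frac{36}{m}\Big\rceil,\qquad C_0=\frac{15}{\kappa}\Big(\frac2m\Big)^N.
\]
Once a unit vector $v$ is given, we put $\xi_V=\ip{\xi}{v}$ and $\xi_\perp=\xi-\xi_Vv$ for $\xi\in\R^n$.

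\begin{lemma}\label{coupling}
Let $x,z\in\Omega$ and $|a|=|b|=1$. There is a pair $(h,k)$ of random vectors in $\overline B_1$, which equals $(a,b)$ with probability at least $m$, such that
\begin{gather}
\E_{a,b}\,u(x+\eps h)=\A u(x,a),\qquad \E_{a,b}\,u(z+\eps k)=\A u(z,b),\label{marginals}\\
\E_{a,b}\,h=\alpha(x)a,\qquad \E_{a,b}\,k=\alpha(z)b,\label{means}
\end{gather}
and, for every unit vector $v$,
\begin{equation}\label{perp}
\E_{a,b}\,|(h-k)_\perp|^2\leq\big(|a-v|+|b+v|\big)^2+4|\alpha(x)-\alpha(z)|.
\end{equation}
Here $\E_{a,b}$ denotes the expectation over $(h,k)$.
\end{lemma}

\begin{proof}
If $a=b$, let $R$ be the identity. Otherwise let $R\zeta=\zeta-2\ip{\zeta}{e}e$ with $e=(a-b)/|a-b|$. Then $Ra=b$, so $R$ maps $B_1^a(0)$ isometrically onto $B_1^b(0)$. Moreover, $|\zeta-R\zeta|\leq|a+b|$ for $\zeta\in B_1^a(0)$. Indeed, if $a\neq b$, then $\zeta\perp a$ gives
\[
|\zeta-R\zeta|^2=4\ip{\zeta}{e}^2\leq4\big(1-\ip{a}{e}^2\big)=4-|a-b|^2=|a+b|^2.
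\]
Take $\zeta\in B_1^a(0)$ and $U\in[0,1]$ independent and uniformly distributed, and set
\[
h=\begin{cases}a&\text{if }U\leq\alpha(x),\\ \zeta&\text{otherwise,}\end{cases}
\qquad\quad
k=\begin{cases}b&\text{if }U\leq\alpha(z),\\ R\zeta&\text{otherwise.}\end{cases}
\]
All the claims except \eqref{perp} are immediate. Outside an event of probability $|\alpha(x)-\alpha(z)|$, on which we use $|h-k|\leq2$, the vector $h-k$ equals $a-b$ or $\zeta-R\zeta$. Both $|(a-b)_\perp|\leq|a-b-2v|$ and $|\zeta-R\zeta|\leq|a+b|$ are at most $|a-v|+|b+v|$, and \eqref{perp} follows.
\end{proof}

\subsection{Statement of the key lemma}

\begin{lemma}\label{key}
Let $u$ solve \eqref{DPP} in $B_1$, and let $L\geq1$. Suppose that for all $x,z\in B_1$,
\[
|\alpha(x)-\alpha(z)|\leq\kappa|x-z|^s\quad\text{and}\quad|u(x)-u(z)|\leq\min\big\{1,L(|x-z|+\eps)\big\}.
\]
Then $|u(x)-u(0)|\leq C_0\sqrt L\,(|x|+\eps)$ for all $x\in B_1$.
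\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}, assuming Lemma \ref{key}]
Write $B=B_{2r}(x_0)$. Multiplying $u$ by a constant, we may assume that $\osc_Bu=1$. Define
\[
\rho(z)=\min\Big\{\frac12\dist(z,\partial B),\Big(\frac{\kappa}{C_\alpha}\Big)^{1/s}\Big\},\qquad
\Lambda=\sup_{x,z\in B}\rho(z)\,\frac{|u(x)-u(z)|}{|x-z|+\eps},
\]
and note that $\Lambda\leq r/\eps<\infty$. Since $1/\rho\leq2/r+(C_\alpha/\kappa)^{1/s}$ in $B_r(x_0)$, it suffices to show that $\Lambda\leq2C_0^2$. We may assume that $\Lambda\geq1$.

Fix $z\in B$. The function $y\mapsto u(z+\rho(z)y)$ solves \eqref{DPP} in $B_1$ with step $\eps/\rho(z)$ and probability $\alpha(z+\rho(z)y)$, whose H\"older constant is at most $C_\alpha\rho(z)^s\leq\kappa$. As $\rho$ is $\frac12$-Lipschitz, we have $\rho\geq\rho(z)/2$ in $B_{\rho(z)}(z)$. Hence Lemma \ref{key} applies to the rescaled function with $L=2\Lambda$, and gives
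\[
|u(x)-u(z)|\leq C_0\sqrt{2\Lambda}\;\frac{|x-z|+\eps}{\rho(z)}
\]
for $x\in B_{\rho(z)}(z)$. This also holds for all other $x\in B$, because the right-hand side is then at least $1$. Thus $\Lambda\leq C_0\sqrt{2\Lambda}$, that is, $\Lambda\leq2C_0^2$.
\end{proof}

\subsection{Comparison function}
From here to the end of Section \ref{sec:near}, we work under the assumptions of Lemma \ref{key}. Let
\[
\omega(t)=3t-\frac{t^{1+s}}{1+s},\qquad 0\leq t\leq2,
\]
so that $1\leq\omega'\leq3$ and $\omega''(t)=-st^{s-1}$. Put $\delta=\kappa/\sqrt L$, and define on $B_1\times B_1$
\[
G(x,z)=\delta\big(u(x)-u(z)\big),\qquad f(x,z)=\omega(|x-z|)+4\delta|z|^2.
\]
We will prove that
\begin{equation}\label{aim}
K:=\sup_{B_1\times B_1}(G-f)\leq15\Big(\frac2m\Big)^N\eps=\kappa C_0\eps.
\end{equation}
Taking $z=0$ then gives $\delta(u(x)-u(0))\leq3|x|+K\leq\kappa C_0(|x|+\eps)$. Since $-u$ satisfies the same assumptions as $u$, Lemma \ref{key} follows.

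As $K\leq1$, the bound \eqref{aim} is trivial if $N\eps>1/4$. We therefore assume that $N\eps\leq1/4$ and $K>0$. The gap
\[
g=K+f-G
\]
is nonnegative on $B_1\times B_1$ and has infimum zero. The DPP enters only through the next inequality.

\begin{lemma}\label{step}
Let $x,z\in B_{1-\eps}$ and $F(a,b)=\E_{a,b}\,f(x+\eps h,z+\eps k)-f(x,z)$. Then, for all unit vectors $a',b'$,
\begin{equation}\label{gap}
0\leq m\,g(x+\eps a',z+\eps b')\leq2g(x,z)+\sup_{|a|=|b|=1}F(a,b)+F(a',b').
\end{equation}
\end{lemma}

\begin{proof}
Let $H(a,b)=\delta\big(\A u(x,a)-\A u(z,b)\big)-G(x,z)$. Subtracting the DPP at $z$ from the DPP at $x$ gives $\sup H+\inf H=0$, so $0\leq\sup H+H(a',b')$. By \eqref{marginals},
\[
H(a,b)=F(a,b)+g(x,z)-\E_{a,b}\,g(x+\eps h,z+\eps k).
\]
The last expectation is nonnegative for every $(a,b)$, and for $(a',b')$ it is at least $m\,g(x+\eps a',z+\eps b')$.
\end{proof}

Now fix $x,z\in B_1$ such that
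\begin{equation}\label{choice}
g(x,z)<\min\{K,\kappa\eps^2\},
\end{equation}
and write $t=|x-z|$. The inequality $g(x,z)<K$ means that $f(x,z)<G(x,z)$. Hence
\begin{equation}\label{location}
t+4\delta|z|^2<\delta\min\{1,L(t+\eps)\}.
\end{equation}
In particular $t<\delta<1/4$ and $|z|<1/2$, so $x,z\in B_{3/4}\subset B_{1-\eps}$.

\section{Proof of the key Lemma \ref{key}. Case $|x-z|>N\eps$}\label{sec:far}

We show that this case cannot occur.

\subsection{The gradient directions}
Let $v=(x-z)/t$, so that $D_xf=\omega'(t)v$ and $D_zf=-\omega'(t)v+8\delta z$. Since $\eps<t$, \eqref{location} gives $4|z|^2\leq2Lt$. By the choice of $\delta$,
\[
|8\delta z|^2\leq32\kappa^2t\leq\frac14.
\]
Thus we can write
\[
\omega'(t)v-8\delta z=\lambda w,\qquad\text{where }|w|=1\text{ and }\lambda\geq\frac12.
\]
Furthermore, $\omega'(t)|w-v|\leq|\omega'(t)-\lambda|+|\lambda w-\omega'(t)v|\leq2|8\delta z|$, and so
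\begin{equation}\label{tilt}
|w-v|^2\leq128\kappa^2t\leq\kappa t^s.
\end{equation}
Our reply in \eqref{gap} will be $(a',b')=(-v,w)$.

\subsection{Taylor's expansion}
Let $|h|,|k|\leq1$ and $\xi=\eps(h-k)$. Then $|\xi|\leq t/2$, and therefore
\[
t+\xi_V\leq|x-z+\xi|=\sqrt{(t+\xi_V)^2+|\xi_\perp|^2}\leq t+\xi_V+\frac{|\xi_\perp|^2}{t}.
\]
Since $\omega'\leq3$, and $\omega''\leq-\frac s2t^{s-1}$ on $(0,2t]$, we obtain
\[
\omega(|x-z+\xi|)\leq\omega(t+\xi_V)+\frac3t|\xi_\perp|^2\leq\omega(t)+\omega'(t)\xi_V-\frac s4t^{s-1}\xi_V^2+\frac3t|\xi_\perp|^2.
\]
We add the increment of $4\delta|z|^2$ and use $\delta\leq\kappa t^{s-1}$ to get
\begin{equation}\label{taylor}
\begin{split}
f(x+\eps h,z+\eps k)-f(x,z)\leq{}&\eps\big(\omega'(t)\ip{v}{h}-\lambda\ip{w}{k}\big)+\frac{3\eps^2}{t}|(h-k)_\perp|^2\\
&+\eps^2t^{s-1}\Big(4\kappa-\frac s4(h-k)_V^2\Big).
\end{split}
\end{equation}

\subsection{The contradiction}
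Let $a,b$ be any unit vectors and put $S=|a-v|^2+|b+w|^2$. To estimate $F(a,b)+F(-v,w)$, we apply $\E_{a,b}+\E_{-v,w}$ to each of the three terms on the right of \eqref{taylor}.

For the first term, we use \eqref{means} and the identities
\begin{equation}\label{cos}
\ip{v}{a}-1=-\tfrac12|a-v|^2,\qquad-\ip{w}{b}-1=-\tfrac12|b+w|^2.
\end{equation}
They show that its contribution is
\[
\eps\,\alpha(x)\omega'(t)\big(\ip{v}{a}-1\big)+\eps\,\alpha(z)\lambda\big(-\ip{w}{b}-1\big)\leq-\frac m4\eps S.
\]
For the second term, we use \eqref{tilt} and \eqref{perp}, first with $v$ and then with $-v$:
\begin{align*}
\E_{a,b}\,|(h-k)_\perp|^2&\leq\big(|a-v|+|b+w|+|w-v|\big)^2+4\kappa t^s\leq3S+7\kappa t^s,\\
\E_{-v,w}\,|(h-k)_\perp|^2&\leq|w-v|^2+4\kappa t^s\leq5\kappa t^s.
\end{align*}
For the third term, we have $\E_{a,b}\,(h-k)_V^2\geq0$ and, since $\ip{v}{w}\geq0$ by \eqref{tilt},
\[
\E_{-v,w}\,(h-k)_V^2\geq m\big(1+\ip{v}{w}\big)^2\geq m.
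\]
Adding up, and recalling that $36\eps/m<t<1$ and $ms=200\kappa$, we find
\begin{equation}\label{negative}
F(a,b)+F(-v,w)\leq\Big(\frac{9\eps}{t}-\frac m4\Big)\eps S+\Big(44\kappa-\frac{ms}{4}\Big)\eps^2t^{s-1}\leq-6\kappa\eps^2.
\end{equation}
Now \eqref{gap} and \eqref{choice} give $0\leq2\kappa\eps^2-6\kappa\eps^2$, a contradiction.

\section{Proof of the key Lemma \ref{key}. Case $|x-z|\leq N\eps$}\label{sec:near}

Starting from $(x,z)$, move both points a distance $\eps$ straight towards each other, and repeat this as long as they are more than $2\eps$ apart. Once they are at most $2\eps$ apart, the spheres of radius $\eps$ around them intersect, because $n\geq2$. One more move then takes both to a common point $y$. The total number of moves is $J\leq N/2+1\leq N$. Since $x,z\in B_{3/4}$ and $N\eps\leq1/4$, every move starts in $B_{1-\eps}\times B_{1-\eps}$.

Let $g_j$ be the value of $g$ after $j$ moves. Then $g_0\leq\eps$ by \eqref{choice}, and $g_J=K+f(y,y)\geq K$. At every point of $B_{1-\eps}\times B_{1-\eps}$ we have $F\leq6\eps+8\delta\eps\leq7\eps$. Thus \eqref{gap} gives $m\,g_{j+1}\leq2g_j+14\eps$, and consequently
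\[
g_{j+1}+14\eps\leq\frac2m\,(g_j+14\eps),\qquad 0\leq j<J.
\]
It follows that $K\leq g_J\leq15(2/m)^N\eps$. This is \eqref{aim}, so Lemma \ref{key} and Theorem \ref{main} are proved.\qed

\section{The alternative game in the case $p(x)>2$}\label{sec:alt}

When the noise is uniform in the whole ball, the DPP takes the form
\begin{equation}\label{DPP2}
u(x)=\frac{\alpha(x)}2\Big(\sup_{B_\eps(x)}u+\inf_{B_\eps(x)}u\Big)+\beta(x)\fint_{B_\eps(x)}u\,d\mathcal L^n.
\end{equation}
The normalized $p(x)$-Laplacian now corresponds to $\alpha=(p-2)/(n+p)$. This function satisfies our assumptions whenever $p$ is H\"older continuous and $\inf p>2$, so the next statement contains \cite[Theorem 5.1]{ALPR}.

\begin{theorem}
Theorem \ref{main} also holds for solutions of \eqref{DPP2}.
\end{theorem}

\begin{proof}
Let the moves $a,b,a',b'$ range over $B_1$, and take the average in $\A$ over $B_\eps(x)$. In Lemma \ref{coupling}, take $\zeta$ uniform in $B_1$ and let $R$ be the identity. The rest of Section \ref{sec:prelim} is unchanged, and $F$ is defined and continuous on $\overline B_1\times\overline B_1$.

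In Section \ref{sec:far}, \eqref{cos} holds with $\leq$ in place of equality, which suffices for \eqref{negative}. The contradiction follows by letting $(a',b')\to(-v,w)$ on the right-hand side of \eqref{gap}. In Section \ref{sec:near}, move both points to $(x+z)/2$ in $N$ equal steps, each of length at most $\eps/2$.
\end{proof}

\end{document}
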